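\documentclass{iopart}
\usepackage{amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\result}[1]{\medskip\noindent{\bf Result #1.}\ }
\newcommand{\derivation}{\medskip\noindent{\it Derivation.}\ }

\begin{document}

\title{Advanced Virgo with a mode-selective signal-recycling mirror: below the aberration noise floor of stable cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The signal-recycling cavity of Advanced Virgo amplifies the loss caused by thermal lenses, and the accepted remedy is to make the cavity stable. We show that this remedy has a floor. With an ordinary recycling mirror and any Gouy phase, an uncorrected round-trip mismatch $\varepsilon$ adds at least a fraction $\varepsilon$ of the shot noise at high frequency, and squeezing cannot remove it. We then consider a self-imaging cavity closed by a compound mirror, of the kind proposed by Meers and Strain, tuned so that the higher-order modes are anti-resonant. If these modes are totally reflected, a lens of arbitrary shape is exactly equivalent to a change of the input-mirror transmission and causes no loss. At finite finesse we bound the residual noise without expanding in the aberration or truncating the modes. For a test aberration of 34 to 68\,nm rms, the added noise power at 2\,kHz is 7 to 9 times below the floor of every stable cavity, after allowing for the losses of the compound mirror.
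\end{abstract}

\section{Introduction: scope of the upgrade}

The Advanced Virgo (AdV) design \cite{adv} combines 700\,kW in the arms with marginally stable recycling cavities. It relies on thermal compensation to bring some 125\,nm rms of optical path distortion down to 2\,nm. Operating these cavities has proved very difficult \cite{o4}, and their replacement by stable ones has been proposed \cite{o5}. In this paper we describe a configuration that tolerates aberrations better than either choice. The main results are summarized below.

\paragraph{Limit of ordinary mirrors}
No choice of Gouy phase, telescope or tuning brings the high-frequency aberration noise below the bare mismatch of one round trip (Result 1).

\paragraph{Mode-selective mirrors}
Suppose that the recycling mirrors transmit only the fundamental mode, and return all other modes at anti-resonance. A lens of single-pass phase $\varphi$ then only multiplies the arm linewidth by $\langle\sec\varphi\rangle^2$ (Result 2). The shape of the lens need not be measured.

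\paragraph{Finite finesse}
A small two-mirror cavity approximates such a mirror. The remaining aberration noise is bounded by a quantity that falls as the inverse square of its finesse (Result 3).

\paragraph{Earlier work}
The compound mirror is not our idea. Meers and Strain \cite{ms} proposed it to make broadband dual recycling tolerant of distortion. McClelland {\it et al} \cite{mcc} confirmed numerically a gain of about an order of magnitude for tilt and curvature errors. Those studies concern the loss of light power, and precede the use of resonant sideband extraction \cite{rse} with squeezed light. To our knowledge, the floor, the exact equivalence and the non-perturbative noise bound are new.

\medskip
The improvement concerns the quantum noise of an aberrated detector. The aberration-free design curve of \cite{adv} is not raised. All numbers below are evaluations of formulae; we report no simulation or measurement.

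\section{Sensitivity goals}

\subsection{Reference sensitivity}

For a mirror of amplitude reflectivity $r$ we write $G=(1+r)/(1-r)$. Without a subscript, $G$ refers to the signal-recycling (SR) mirror. In tuned operation it is the factor by which the bandwidth exceeds the arm linewidth $\gamma$. For AdV $\gamma/2\pi\simeq56$\,Hz. The original design has $G\simeq18$ \cite{adv}, while the installed mirror gives $G\simeq8$ \cite{cal}.

With $\nu=\Omega/\gamma$ at sideband frequency $\Omega$, the unsqueezed shot noise is \cite{klmtv,miao}
\begin{equation}
S_h=S_0\left(G+\frac{\nu^2}{G}\right),\qquad S_0=\frac{\hbar c\gamma}{4\omega_0P_{\rm arm}L},
\label{eq:shot}
\end{equation}
where $\omega_0$ is the laser frequency and $L$ the arm length. We work in the following model:
\begin{itemize}
\item {\bf optics:} paraxial, reciprocal and lossless, with unlimited apertures. The losses of the added components are included in Section \ref{sec:perf};
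\item {\bf arms:} one transverse mode resonates, and the input mirror (IM) reflects all the others promptly;
\item {\bf recycling cavities:} their storage time is neglected;
\item {\bf symmetry and band:} Results 1 and 3 assume equal aberrations in the two arms and frequencies at which radiation pressure is negligible. Result 2 needs neither assumption.
\end{itemize}

\subsection{Progress since the original design}

During the fourth observing run, Virgo had to misalign its SR mirror to reduce a noise linked to resonant higher-order modes. This made the squeezing ineffective \cite{o4}. The danger of a degenerate cavity had been analyzed in \cite{bochner,pan}, and stable cavities were designed for Advanced LIGO in \cite{arain}. Later work optimized their geometry for squeezed light \cite{rich}, improved the wavefront actuators \cite{tao}, and studied the squeezing of additional modes \cite{stein}.

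Loss in the SR cavity limits the high-frequency sensitivity \cite{miao}, and mode mismatch contributes to it coherently \cite{mcculler}. Kuns and Brown \cite{kb} show that non-quadratic thermal aberrations give a high-pass loss, which matters for the planned goals of 1.5\,MW and 10\,dB of noise reduction. The perturbative loss of a single anti-resonant mode is given in \cite{verm}. Result 1 shows that this favorable case is the best possible with an ordinary mirror.

\section{Optical design}

\subsection{Fields and arm cavities}

At any plane, let $a$ be the wave traveling towards the arms and $b$ the wave leaving them. Both are functions of the transverse position, normalized to power. Inner products are antilinear in the first argument. As in microwave circuit theory we use
\[
V=a+b,\qquad J=a-b .
\]
A mirror is then a transformer,
\begin{equation}
V_1=V_2/\sqrt G,\qquad J_1=\sqrt G\,J_2,
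\label{eq:mirror}
\end{equation}
where side 1 has reflectivity $-r$. Optics that return $a=Sb$ impose $J=-YV$, with admittance $Y=(1-S)/(1+S)$. They absorb the power $\re\langle V,YV\rangle$.

Let $u$ be the normalized arm mode. It is real in coordinates adapted to the IM surface. On the recycling side of the IM coating,
\begin{equation}
V=v\,u,\qquad j\equiv\langle u,J\rangle=-\rmi\nu v-\mathcal S,
\label{eq:arm}
\end{equation}
where $\mathcal S$ is the source due to the gravitational wave. Modes other than $u$ have $V=0$ there, so $Y=0$ makes them anti-resonant. The tuned SR mirror presents $Y=G$ to $u$.

\subsection{Figure of merit}

Send a probe of unit power into the dark port in the readout mode, with $\mathcal S=0$. Let $\rho$ be the amplitude returned in that mode and $v$ the arm amplitude. The power $P=1-|\rho|^2$ leaves in other modes.

The probe determines both signal and noise. For two solutions of a reciprocal system, $\int(V\tilde J-\tilde VJ)=2\int(\tilde ab-a\tilde b)$ is the same at every plane. Take the probe and the solution driven by $\mathcal S$ alone. The integral equals $-v\mathcal S$ at the arm, and minus twice the detected amplitude at the output. The detected signal is therefore $v\mathcal S/2$. By unitarity, unsqueezed vacuum from the other modes reaches the readout with weight $P$.

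Without aberrations, (\ref{eq:mirror}) and (\ref{eq:arm}) give $4/|v|^2=G+\nu^2/G$. Comparison with (\ref{eq:shot}) shows that the added noise in one sideband, referred to strain, is $4S_0P/|v|^2$. We write it as $D\,S_0\nu^2/G$, with
\begin{equation}
D=\frac{4GP}{\nu^2|v|^2}.
\label{eq:D}
\end{equation}
Thus $D$ is the added noise as a fraction of the high-frequency shot noise. It does not depend on the state injected in the readout mode.

A homodyne detector combines the sidebands $\pm\Omega$. At the best angle its added noise is $8S_0(P_++P_-)/(|v_+|+|v_-|)^2$. This is never below the smaller of the two single-sideband values, and never above twice the larger. It equals their mean when the sidebands are balanced.

\subsection{Choice of the recycling cavity}

Consider an SR mirror with the same reflectivity for all modes, and a readout mode whose wavefront matches its surface. The optics between this mirror and the IM are arbitrary, and so is the tuning. Trace the readout mode back to the IM coating, where it has a normalized profile $p$. Its mismatch after one round trip is
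\[
\varepsilon=1-\Big|\int p^2\Big|^2 .
\]
For a thin lens in an otherwise matched cavity, $p=\rme^{-\rmi\varphi}u$ and $\varepsilon=1-|\langle\rme^{2\rmi\varphi}\rangle|^2$. Here $\langle\cdot\rangle$ is the average with weight $u^2$.

\result{1}{\it For every such cavity, $\sqrt D\ge\sqrt\varepsilon-2/|\nu|$. For a thin lens with $\max\varphi-\min\varphi<\pi/2$, and $|\nu|\ge1$,}
\begin{equation}
D\ge\varepsilon\left(1-1/|\nu|\right)^2 .
\label{eq:floor}
\end{equation}

\derivation By reciprocity the probe reaches the IM in the mode $\bar p$. Let $b_\perp$ be the part of $b$ orthogonal to $p$, and $a_\perp$ the part of $a$ orthogonal to $\bar p$. Then $\|a_\perp\|=r\|b_\perp\|$ and $P=(1-r^2)\|b_\perp\|^2$, so
\begin{equation}
\|a_\perp\|+\|b_\perp\|=\sqrt{GP}.
\label{eq:perp}
\end{equation}

Choose the phase of $p$ so that $\int p^2\ge0$, and write $p=A+\rmi B$ with $A,B$ real. Then $A\perp B$, $\|A\|\ge\|B\|$ and
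\[
\|B\|^2=(1-\sqrt{1-\varepsilon})/2\ge\varepsilon/4 .
\]
We may assume $B\ne0$. Put $c_A=\langle A,u\rangle$, $c_B=\langle B,u\rangle$ and
\[
\chi=c_A\frac{B}{\|B\|^2}-c_B\frac{A}{\|A\|^2}.
\]
Since $\langle\chi,B\rangle=c_A$ and $\langle\chi,A\rangle=-c_B$, the function $\rmi\chi+u$ is orthogonal to $\bar p$, and $\rmi\chi-u$ is orthogonal to $p$. Hence
\begin{equation}
\langle\rmi\chi+u,a_\perp\rangle+\langle\rmi\chi-u,b_\perp\rangle
=\langle\rmi\chi,V\rangle+\langle u,J\rangle=-\rmi(\nu+\theta)v,
\label{eq:test}
\end{equation}
where $\theta=\langle\chi,u\rangle=c_Ac_B(\|B\|^{-2}-\|A\|^{-2})$.

Bessel's inequality gives $c_A^2/\|A\|^2+c_B^2/\|B\|^2\le1$. It follows that
\[
\|\rmi\chi\pm u\|^2=1+\|\chi\|^2\le1+\frac{\|A\|^2}{\|B\|^2}=\frac1{\|B\|^2},
\]
and that $|\theta|\le\mu/\|B\|$, with $\mu^2=1-c_A^2/\|A\|^2$. Applying the Cauchy--Schwarz inequality and (\ref{eq:perp}) to (\ref{eq:test}),
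\[
\sqrt{GP}\ge\left(\|B\|\,|\nu|-\mu\right)|v| .
\]
The first statement follows from $\mu\le1$.

For the thin lens, our choice of phase subtracts from $\varphi$ a constant within its range, so $|\varphi|<\pi/2$. Then $c_A=\langle\cos\varphi\rangle\ge\langle\cos^2\varphi\rangle=\|A\|^2$. This gives $\mu\le\|B\|$ and hence (\ref{eq:floor}).

\medskip
With an ordinary mirror, the floor can only be lowered by correcting the wavefront itself.

\subsection{The compound mirror}

We make two changes to the layout planned in \cite{o5}. First, the telescope in the SR cavity is made self-imaging, so that a round trip treats all transverse modes alike. The degeneracy of the original AdV cavity is thus kept on purpose. Second, the SR mirror becomes a small stable cavity with fundamental mode $u$ and round-trip Gouy phase $\psi$. Its mirrors M1 and M2 have parameters $G_1$ and $G_2$.

M1 faces the interferometer. It is placed so that its prompt reflection is $+r_1$, which is anti-resonant for the higher-order modes. The small cavity resonates for $u$. By (\ref{eq:mirror}), modes of order $N$ see
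\begin{equation}
Y_N=\frac1{G_1}\,\frac{1+r_2\rme^{\rmi N\psi}}{1-r_2\rme^{\rmi N\psi}}
=\frac1{G_1}\,\frac{G_2C_N-\rmi S_N}{C_N-\rmi G_2S_N},
\label{eq:YN}
\end{equation}
where $C_N=\cos(N\psi/2)$ and $S_N=\sin(N\psi/2)$.

We choose $G_2=GG_1$. Then $Y_0=G$, so the fundamental mode sees the usual tuned SR mirror. For the other modes, $\re Y_N=G_2/[G_1(C_N^2+G_2^2S_N^2)]$, and (\ref{eq:YN}) gives
\begin{equation}
\re Y_N\le\frac1{GG_1^2S_N^2},\qquad |Y_N|\le\frac1{G_1|S_N|},\qquad \re Y_N^{-1}\ge\frac1G .
\label{eq:Ybounds}
\end{equation}

To keep every order away from resonance we take $\psi=\pi\beta=68.75^\circ$, with $\beta=(3-\sqrt5)/2$. This corresponds to a stability factor of 0.68. If $m$ is the integer nearest to $n\beta$, with $n\ge1$, then
\[
1\le|m^2-3mn+n^2|\le|m-n\beta|\,(\sqrt5\,n+1/2).
\]
Using $|\sin n\psi|\ge2|m-n\beta|$ and $|S_N|\ge|\sin N\psi|/2$, we obtain
\begin{equation}
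S_{2n}^{-2}\le2n^2,\qquad S_N^{-2}\le8N^2 .
\label{eq:dioph}
\end{equation}
Every $Y_N$ with $N\ge1$ therefore tends to zero as $G_1$ grows. The same construction gives a mode-selective power-recycling (PR) mirror, with $G_2/G_1=1/G_{\rm PR}$.

\section{Managing thermal aberrations and optical defects}

We now describe the aberration by a thin lens $\varphi$ at the IM, with $\max\varphi-\min\varphi<\pi/2$. Primes denote fields on the recycling side of the lens, so that $b'=\rme^{\rmi\varphi}b$ and $a=\rme^{\rmi\varphi}a'$. Solving for $J$ and $V'$ gives
\begin{equation}
J=\sec\varphi\,J'+\rmi\tan\varphi\,V,\qquad V'=\sec\varphi\,V-\rmi\tan\varphi\,J' .
\label{eq:lens}
\end{equation}
A microscopic change of length adds a constant to $\varphi$. As this constant goes from $-\max\varphi$ to $-\min\varphi$, the average $\langle\tan\varphi\rangle$ passes through zero while $|\varphi|<\pi/2$. We tune each arm's lens to that point.

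\subsection{Total reflection of the higher-order modes}

\result{2}{\it Let both recycling mirrors present $Y=0$ to all modes orthogonal to $u$. Let the arms have arbitrary, possibly different, lenses. The interferometer then has exactly the input--output relations of an aberration-free one in which each arm linewidth is changed to}
\begin{equation}
\gamma'=s^2\gamma,\qquad s=\langle\sec\varphi\rangle .
\label{eq:equiv}
\end{equation}
{\it For equal lenses, the dark port obeys this with a mode-selective SR mirror alone.}

\derivation The part of $J'$ orthogonal to $u$ vanishes at both ports. The beam splitter combines the arms with the same real coefficients for all modes, so $J'=j'u$ in each arm. Insert this and $V=vu$ into (\ref{eq:lens}), and project on $u$. With $v'=\langle u,V'\rangle$,
\[
j=s\,j',\qquad v'=s\,v .
\]
This is a transformer. In series with the IM, it is by (\ref{eq:mirror}) a single mirror with parameter $G_{\rm IM}/s^2$. Since $\gamma=c/(G_{\rm IM}L)$, we obtain (\ref{eq:equiv}). For equal lenses the two ports decouple, and the argument applies to each separately.

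\medskip
The derivation only replaces one mirror by another. It therefore holds for the carrier, the signal and the squeezed field, with radiation pressure and arm losses included, and for any SR tuning. For a weak lens $s^2\simeq1+\langle\varphi^2\rangle$, so the remaining effect is a small change of bandwidth and of finesse asymmetry.

A deformed arm mode is covered too. If its real profile is $u_a\ne u$, the same projection gives $v'=sv$ and $j=sj'+\rmi tv$. Here $s=\langle u_a,\sec\varphi\,u\rangle$, assumed non-zero, and $t=\langle u_a,\tan\varphi\,u_a\rangle$. By (\ref{eq:arm}), the extra term is an arm detuning $t\gamma$, which the arm lock removes. Thus neither of the two types of internal mismatch identified in \cite{kb} causes a loss.

\subsection{Finite finesse}

Let $f=\tan\varphi$, $g=\sec\varphi-s$ and $\tau=\max|f|$. Both $fu$ and $gu$ are orthogonal to $u$. Since $\sec\varphi$ ranges over an interval no longer than $\tau^2/2$, we have $\alpha\equiv\|gu\|\le\tau^2/4$.

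Denote by $(yu)_N$ the component of $yu$ of order $N$, and define
\begin{equation}
\kappa_y^2=\sum_{N\ge1}\frac{\|(yu)_N\|^2}{S_N^2}.
\label{eq:kappa}
\end{equation}
The mode order acts on $yu$ as a second-order differential operator. By (\ref{eq:dioph}), $\kappa_y$ is therefore finite whenever $y$ has bounded first and second derivatives.

\result{3}{\it With the compound mirror (\ref{eq:YN}), and whenever the denominator is positive,}
\begin{equation}
\sqrt D\le\frac{2(1+G\tau)\,(\kappa_f+\kappa_g/|\nu|)}{G_1-\alpha(1+G\tau)\kappa_f}.
\label{eq:upper}
\end{equation}
{\it In particular, for any smooth lens, $D$ falls at least as fast as $G_1^{-2}$ at fixed detector bandwidth.}

\derivation Let $Q$ project on the modes orthogonal to $u$, and write $J'=j'u+K$ with $K=QJ'$. The operator $F=QfQ$ is self-adjoint, with norm at most $\tau$. Using $K=-YQV'$ in (\ref{eq:lens}),
\begin{equation}
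(Y^{-1}-\rmi F)K=\rmi j'fu-v\,gu,\qquad j=sj'+\langle gu,K\rangle .
\label{eq:K}
\end{equation}
The lost power is $P=\|K\|_*^2$, where $\|K\|_*^2\equiv\re\langle K,Y^{-1}K\rangle$. By (\ref{eq:Ybounds}) this defines a norm, and $\|K\|\le\sqrt G\,\|K\|_*$.

The bounded operator $Y^{-1}-\rmi F$ has real part at least $1/G$, so it has an inverse $R$. For any $z$,
\[
\|Rz\|_*^2=\re\langle Rz,z\rangle\le\sqrt G\,\|Rz\|_*\|z\| ,
\]
that is, $\|Rz\|_*\le\sqrt G\,\|z\|$. Combine this with the identity $R=Y+\rmi RFY$ and with (\ref{eq:Ybounds}). For $y=f$ or $g$,
\[
\|Ryu\|_*\le\|Yyu\|_*+\sqrt G\,\tau\|Yyu\|\le\frac{(1+G\tau)\kappa_y}{G_1\sqrt G}\equiv\lambda_y .
\]
The first equation in (\ref{eq:K}) now gives $\sqrt P\le\lambda_f|j'|+\lambda_g|v|$. The second, with $s\ge1$, gives $|j'|\le|\nu||v|+\alpha\sqrt{GP}$. Hence
\[
(1-\alpha\sqrt G\,\lambda_f)\sqrt P\le(\lambda_f|\nu|+\lambda_g)|v| ,
\]
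which is (\ref{eq:upper}) by the definition (\ref{eq:D}).

\subsection{Weak and unequal lenses}

A perturbative formula allows all the designs to be compared. Let $\varphi_\pm$ be the half-sum and half-difference of the two lenses. To first order, (\ref{eq:lens}) gives $QV'=-\rmi j\varphi_+u$ at the dark port and $-\rmi j\varphi_-u$ at the bright port. Therefore, to second order,
\begin{equation}
D=4G\sum_{N\ge1}\left[\re Y_N^{\rm SR}\,\|(\varphi_+u)_N\|^2+\re Y_N^{\rm PR}\,\|(\varphi_-u)_N\|^2\right].
\label{eq:second}
\end{equation}
For equal lenses $\varepsilon\simeq4\langle\varphi^2\rangle$, and there are three cases:
\begin{itemize}
\item {\bf marginally stable cavity:} $Y_N=G$, so $D=G^2\varepsilon$. With $G=18$ and the 2\,nm specified in \cite{adv}, this is 4.5\%;
\item {\bf stable cavity:} $\re Y_N\ge1/G$, with equality only at anti-resonance. Result 1 is thus sharp at this order, but only when every order present is anti-resonant;
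\item {\bf compound mirror:} $D\le4\kappa_f^2/G_1^2$.
\end{itemize}
The differential term is unchanged by the new SR mirror. An ordinary PR mirror has $\re Y_N^{\rm PR}\ge1/G_{\rm PR}$, with $G_{\rm PR}=78$ in AdV. For $G=8$ its floor is about ten times lower than that of the common term. A mode-selective PR mirror removes it in the same way.

\section{Expected performance}\label{sec:perf}

\subsection{Losses of the compound mirror}

Let $\varepsilon_c$ be the round-trip loss of the small cavity. By (\ref{eq:mirror}), the power circulating in it is close to $G_1|j|^2/4$. To first order in the loss, this adds $GG_1\varepsilon_c$ to $D$. An extra round-trip loss $\varepsilon_0$ in the SR cavity, from the substrate of M1, adds $G\varepsilon_0$.

We assume $\varepsilon_c=10$\,ppm, of the order measured with small beams \cite{isogai}, and $\varepsilon_0=50$\,ppm. Losses shared with the stable design, such as those of the telescope, are left out of both.

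These terms set an optimal finesse. The second-order estimate $4\kappa_f^2/G_1^2+GG_1\varepsilon_c$ has the minimum $3(G\varepsilon_c\kappa_f)^{2/3}$. The noise then grows as the $2/3$ power of the aberration, whereas the floor (\ref{eq:floor}) grows as its square.

\subsection{A test aberration}

We take the difference between a narrow heating profile and a broader compensating one:
\[
f=f_0\left(\rme^{-2x}-\rme^{-x/2}+1/3\right).
\]
Here $x$ is twice the squared radius in units of the beam radius, so the weight $u^2$ becomes $\rme^{-x}$. The mode $L_n(x)u$ has order $2n$. The coefficient of $L_n$ in $\rme^{-kx}$ is $k^n/(1+k)^{n+1}$. Hence $\langle f\rangle=0$ and
\[
\sigma^2\equiv\langle f^2\rangle=\frac{11f_0^2}{630},\qquad \tau=\frac{f_0}3=2.523\,\sigma .
\]
The fraction of $\sigma^2$ in order $2n$ is $p_n=(70/11)(2^n-2)^2/9^n$, for $n\ge1$. Since $p_1=0$, the aberration contains no defocus, and refocusing would not help the stable cavity at second order.

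\paragraph{Ordinary mirror}
For two points drawn independently with weight $u^2$, we have $\varepsilon=2\langle\sin^2(\varphi_1-\varphi_2)\rangle$. Also $|\sin(\varphi_1-\varphi_2)|\ge|f_1-f_2|/(1+\tau^2)$. Therefore $\varepsilon\ge4\sigma^2/(1+\tau^2)^2$.

\paragraph{Compound mirror}
The terms $p_n/\sin^2n\psi$ for $n=2,\dots,10$ are
\[
0.689,\ 1.605,\ 0.192,\ 1.242,\ 0.073,\ 0.029,\ 0.314,\ 0.004,\ 0.007 .
\]
By (\ref{eq:dioph}), the remaining terms sum to less than $(140/11)\sum_{n\ge11}n^2(4/9)^n<0.44$. Hence $\kappa_f\le2.15\,\sigma$.

To bound $\kappa_g$, we use the operator $\hat n=-x\partial_x^2-(1-x)\partial_x$, which multiplies $L_n$ by $n$. Since $g=\sqrt{1+f^2}-s$,
\[
|\hat ng|\le\tau|\hat nf|+x(\partial_xf)^2 .
\]
Summing geometric series gives $\langle(\hat nf)^2\rangle=\sigma^2\sum n^2p_n=13.61\,\sigma^2$. Moreover $x(\partial_xf)^2\le f_0^2/\rme<21.1\,\sigma^2$. By (\ref{eq:dioph}), $\kappa_g\le\sqrt2\,\langle(\hat ng)^2\rangle^{1/2}\le43\,\sigma^2$.

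\begin{table}[h]
\caption{\label{tab}Added noise $D$, in per cent, for $G=8$ and $\nu=36$ (2\,kHz). The path error is the nominal round-trip rms value $\sigma\times1064\,{\rm nm}/\pi$. The floor is the lower bound (\ref{eq:floor}) for any ordinary mirror. The leakage is the upper bound (\ref{eq:upper}). The component loss is $G(G_1\varepsilon_c+\varepsilon_0)$.}
\begin{center}
\begin{tabular}{ccc|cccc|c}
\hline
$\sigma$ & Path error & Floor & $G_1$ & Leakage & Components & Total & Floor/total\\
\hline
0.03 & 10\,nm & 0.33 & 10 & 0.045 & 0.12 & 0.17 & 2\\
0.10 & 34\,nm & 3.3 & 40 & 0.12 & 0.36 & 0.48 & 7\\
0.20 & 68\,nm & 9.6 & 80 & 0.37 & 0.68 & 1.05 & 9\\
\hline
\end{tabular}
\end{center}
\end{table}

Table \ref{tab} collects the results. The comparison is conservative, since it sets a lower bound for the stable cavity against an upper bound for the leakage. The middle row needs transmissions of 9.5\% for M1 and 1.2\% for M2.

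A 10\,dB reduction of quantum noise allows a total of about $D=10.5\%$ at this frequency. At 34 and 68\,nm, any stable cavity spends at least 31\% and 91\% of that allowance on the aberration alone. The compound mirror spends about 5\% and 10\%. For 700\,kW in the arms, the added strain noise at 68\,nm falls from at least $3.4\times10^{-24}/\sqrt{\rm Hz}$ to about $1.1\times10^{-24}/\sqrt{\rm Hz}$. For aberrations of only a few nanometers, the component losses exceed the floor and a stable cavity can be the better choice.

\section{Interferometer control}

The following points lie outside our analysis and would need a technical study:
\begin{itemize}
\item {\bf length control:} the small cavity adds one degree of freedom. A change in its length acts on the fundamental mode like a change $G_1$ times larger in the SR length. Its storage time is enhanced by the same factor;
\item {\bf radio-frequency sidebands:} the 2\,nm requirement of \cite{adv} was set for the control sidebands, and our results do not relax it for a marginally stable PR cavity. The new SR mirror can be combined with the stable PR cavity of \cite{o5}, but the modulation frequencies must be chosen again;
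\item {\bf alignment:} the compound mirror also blocks the first-order modes used for wavefront sensing at the dark port, so other signals are needed;
\item {\bf apertures and external matching:} clipping is not modeled. Mismatch to the squeezer and the output mode cleaner remains, although the mode to be matched is now fixed by the small cavity and does not follow the thermal state of the test masses.
\end{itemize}

\section{In conclusion}

A stable signal-recycling cavity can prevent an aberration from being amplified, but it cannot bring the added high-frequency noise below the bare round-trip mismatch. A self-imaging cavity with a mode-selective mirror can. In the ideal limit, a lens of any shape and of less than a quarter wave peak to valley per pass becomes a change of mirror transmission. With the component losses assumed here, aberrations of several tens of nanometers cost 0.5 to 1\% of the shot noise, 7 to 9 times less than with any stable cavity closed by an ordinary mirror.

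\section*{References}
\begin{thebibliography}{99}
\bibitem{adv} Acernese F {\it et al} 2015 {\it Class. Quantum Grav.} {\bf 32} 024001 (arXiv:1408.3978)
\bibitem{o4} Virgo Collaboration 2026 Advanced Virgo during the LIGO-Virgo-KAGRA fourth observing run, arXiv:2607.26872
\bibitem{o5} Virgo Collaboration 2026 Advanced Virgo Plus for O5: design report overview, arXiv:2603.20342
\bibitem{ms} Meers B J and Strain K A 1991 {\it Phys. Rev.} D {\bf 43} 3117
\bibitem{mcc} McClelland D E {\it et al} 1993 {\it Phys. Rev.} D {\bf 48} 5475
\bibitem{rse} Mizuno J {\it et al} 1993 {\it Phys. Lett.} A {\bf 175} 273
\bibitem{cal} Virgo Collaboration 2026 Calibration of the AdvancedVirgo+ gravitational wave detector and reconstruction of the detector strain $h(t)$ during the observing run O4, arXiv:2607.19273
\bibitem{klmtv} Kimble H J, Levin Y, Matsko A B, Thorne K S and Vyatchanin S P 2001 {\it Phys. Rev.} D {\bf 65} 022002
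\bibitem{miao} Miao H, Smith N D and Evans M 2019 {\it Phys. Rev.} X {\bf 9} 011053
\bibitem{bochner} Bochner B 2003 Simulating a dual-recycled gravitational wave interferometer with realistically imperfect optics, arXiv:astro-ph/0306133
\bibitem{pan} Pan Y 2006 Optimal degeneracy for the signal-recycling cavity in advanced LIGO, arXiv:gr-qc/0608128
\bibitem{arain} Arain M A and Mueller G 2008 {\it Opt. Express} {\bf 16} 10018
\bibitem{rich} Richardson J W {\it et al} 2022 Optimizing gravitational-wave detector design for squeezed light, arXiv:2201.09482
\bibitem{tao} Tao L {\it et al} 2025 {\it Phys. Rev. Lett.} {\bf 134} 051401
\bibitem{stein} Steinlechner S {\it et al} 2018 Mitigating mode-matching loss in nonclassical laser interferometry, arXiv:1811.00598
\bibitem{mcculler} McCuller L {\it et al} 2021 {\it Phys. Rev.} D {\bf 104} 062006
\bibitem{kb} Kuns K and Brown D 2026 {\it Phys. Rev.} D {\bf 114} 042003 (arXiv:2604.23835)
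\bibitem{verm} Vermeulen S M, Koca U S and McCuller L 2026 Bidirectional internal squeezing for gravitational-wave detectors, arXiv:2605.16512
\bibitem{isogai} Isogai T {\it et al} 2013 Loss in long-storage-time optical cavities, arXiv:1310.1820
\end{thebibliography}

\end{document}
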